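\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Exact convergence rate of the principal eigenvalue]{The exact convergence rate of the principal eigenvalue of asymmetric nonlocal diffusion operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $c\in\R$ and a non-symmetric kernel $J$, Du, Fang and Ni proved that the principal eigenvalue of
\[
\mathcal L^{J,c}_{(-l,l)}[\phi](x):=\int_{-l}^lJ(x-y)\phi(y)\,dy+c\phi'(x)
\]
tends to $\lambda_\infty=\inf_{\nu}[\int_\R J(x)e^{-\nu x}dx+c\nu]$ as $l\to\infty$. We find the next term. With an explicit cut-off function $W_{2l}$,
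\[
\lambda_\infty-\lambda_p(\mathcal L^{J,c}_{(-l,l)})\ \sim\ \lambda_\infty-\inf_{\nu\in\R}\Big[\int_\R J(x)W_{2l}(x)e^{-\nu x}dx+c\nu\Big].
\]
No regularity of the tails of $J$ is needed. If $J$ has a finite first moment or one thin tail, the formula holds for all $c$ with at most two exceptions. For every kernel and every $c$, it gives the right order after $l$ is changed by a factor arbitrarily close to $1$. An example shows that this change cannot be avoided in general.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Fisher \cite{F} and Kolmogorov, Petrovski\u{\i} and Piskunov \cite{KPP}, the fate of a small population has been read from the linearisation of its growth law at zero. Suppose that individuals disperse over long distances and that their habitat is an interval of length $2l$ travelling at speed $c$. In the moving frame the density satisfies
\begin{equation}\label{model}
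u_t=d\Big[\int_{-l}^lJ(x-y)u(t,y)\,dy-u\Big]+cu_x+f(u),\qquad t>0,\ |x|<l,
\end{equation}
with $u(t,l)=0$ if $c>0$ and $u(t,-l)=0$ if $c<0$. Here $f$ is of KPP type, and throughout the paper the kernel satisfies
\begin{itemize}
\item[${\bf (J):}$] $J\in C(\R)\cap L^\infty(\R)$, $J\ge0$, $J(0)>0$, $\int_\R J=1$.
\end{itemize}
The linearisation leads to the operator $\mathcal L^{J,c}_{(-l,l)}$ of the abstract. Its principal eigenvalue $\lambda_p$ is the infimum of all $\lambda$ such that $\mathcal L^{J,c}_{(-l,l)}[\phi]\le\lambda\phi$ for some positive $\phi$; see \cite{CH,LCW}. Du, Fang and Ni \cite[Theorem 1.2]{DFN} proved that
\begin{equation}\label{limit}
\lim_{l\to\infty}\lambda_p(\mathcal L^{J,c}_{(-l,l)})=\lambda_\infty:=\inf_{\nu\in\R}\Big[\int_\R J(x)e^{-\nu x}dx+c\nu\Big],
\end{equation}
and derived the spreading speeds of the associated Cauchy problem from this. They also showed that the infimum is attained at a unique point $\nu_0$. Tong and Zhou \cite{TZ} extended \eqref{limit} to heterogeneous media.

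To know how large a habitat must be, one needs the size of
\[
\gamma(L):=\lambda_\infty-\lambda_p(\mathcal L^{J,c}_{(-l,l)}),\qquad L=2l.
\]
For symmetric problems with light tails, the law $\gamma(L)\asymp L^{-2}$ goes back to Kac, Murdock and Szeg\H{o} \cite{KMS}. An $L^{-2}$ correction for symmetric compactly supported kernels with drift appears in Vo \cite{Vo}, who also obtains a logarithmic expansion in a different limit, that of large dispersal range. In probability, Mogul'skii \cite{Mo} found the exact confinement rate for walks attracted to a Gaussian or strictly stable law. Aurzada and Dereich \cite{AD} combined truncation with exponential tilting to bound confinement probabilities for general L\'evy processes. Their upper and lower bounds have different constants and concern intervals whose lengths differ by a factor $6$.

We show that $\gamma(L)$ is obtained, up to a factor $1+o(1)$, by inserting a cut-off into \eqref{limit}. Define
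\[
W(s):=\frac{(1-s^2)_+}{1+(\frac{\pi^2}2-1)s^2},\qquad
W_L(x):=\begin{cases}W(x/L)&\mbox{if }cx\ge0,\\ W(x/L)\min\{1,L-|x|\}^2&\mbox{if }cx<0,\end{cases}
\]
and
\[
D(L):=\lambda_\infty-\inf_{\nu\in\R}\Big[\int_\R J(x)W_L(x)e^{-\nu x}dx+c\nu\Big].
\]
Let $K(x):=J(x)e^{-\nu_0x}$, which is integrable, and put
\[
A(r):=c-\int_{-r}^rxK(x)\,dx,\qquad V(r):=\int_{-r}^rx^2K(x)\,dx,\qquad \bar K(r):=\int_{|x|>r}K(x)\,dx.
\]
The following condition says that, on large scales, drift and diffusion dominate the long jumps:
\begin{itemize}
\item[${\bf (J_{loc}):}$] $r^2\bar K(r)=o\big(V(r)+r|A(r)|\big)$ as $r\to\infty$.
\end{itemize}
As in \cite{DFN}, we say that $J$ has a thin tail if $\int_\R J(x)e^{\nu x}dx<\infty$ for some $\nu\ne0$. Our main result is the following.

\begin{theorem}\label{th1}
Suppose that ${\bf (J)}$ and ${\bf (J_{loc})}$ hold. Then
\begin{equation}\label{main}
\lim_{L\to\infty}\frac{\gamma(L)}{D(L)}=1.
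\end{equation}
In particular, \eqref{main} holds whenever $\int_\R x^2K<\infty$. If $J$ has a finite first moment or a thin tail, it holds for every $c\in\R$ with at most two exceptions.
\end{theorem}

When $K$ has a first moment, the rate can be written out as follows.

\begin{corollary}\label{cor}
Suppose that ${\bf (J)}$ holds, and let $m:=c-\int_\R xK$ whenever $\int_\R|x|K<\infty$.
\begin{itemize}
\item[{\rm (1)}] If $\sigma^2:=\int_\R x^2K<\infty$ and $m=0$, then $\gamma(L)\sim\pi^2\sigma^2/(2L^2)$. In every other case $L^2\gamma(L)\to\infty$.
\item[{\rm (2)}] If $m>0$, and $y_0>0$ is any number with $\int_{y_0}^\infty xK\le1/e$, then
\begin{equation}\label{explicit}
\gamma(L)\sim m\inf_{y_0\le y<L}\ \frac1y\log\frac1{\int_y^LxK(x)W_L(x)\,dx}.
\end{equation}
The case $m<0$ follows by reflection.
\end{itemize}
\end{corollary}

For example, let $J$ be symmetric with $J(x)=|x|^{-1-\alpha+o(1)}$ at infinity, where $\alpha>2$. Then $\lambda_\infty=1$ for all $c$. However, $\gamma(L)$ is of order $L^{-2}$ for $c=0$, while
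\[
\gamma(L)\sim(\alpha-1)|c|\,\frac{\log L}{L}\quad\mbox{for every }c\ne0.
\]
For irregular tails, $\gamma(L)$ can drop by a factor of order $\sqrt L$ when $L$ increases by $1/L$ (Example 2). Formula \eqref{main} stays exact through such drops, which bounds involving two different lengths cannot do.

Without ${\bf (J_{loc})}$ we have the following estimate, which sharpens the bounds of \cite{AD} in the present spectral setting. Put $T(L):=\int_\R K(x)\min\{1,|x|/L\}^3dx$.

\begin{theorem}\label{th2}
For $\epsilon\in(0,1/2)$ there is $C_\epsilon$, depending only on $\epsilon$, such that for every $J$ satisfying ${\bf (J)}$, every $c\in\R$ and every $L\ge1/\epsilon$,
\begin{gather}
(1-\epsilon)D((1+\epsilon)L)-C_\epsilon T(L)\le\gamma(L)\le(1+\epsilon)D((1-\epsilon)L)+C_\epsilon T(L),\label{gen1}\\
C_\epsilon^{-1}D((1+\epsilon)L)\le\gamma(L)\le C_\epsilon D((1-\epsilon)L).\label{gen2}
\end{gather}
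On the other hand, there is a kernel satisfying ${\bf (J)}$ for which, with $c=0$, $\limsup_{L\to\infty}\gamma(L)/D(L)=\infty$.
\end{theorem}

Thus ${\bf (J_{loc})}$ cannot be deleted from Theorem \ref{th1}, even if one asks only for the order of $\gamma(L)$. When it fails we do not determine the exact constant. For kernels attracted to a stable law, that constant is in general an eigenvalue of a nonlocal limit problem; compare \cite{Mo}.

Condition ${\bf (J_{loc})}$ splits into a diffusive case and a ballistic case. The diffusive case is a spectral form of Mogul'skii's theorem. The ballistic case is the main contribution of this paper. There a surviving particle drifts across an interval and returns by one long jump. This jump may be almost as long as the whole habitat, so the chances of taking off and landing very near the end points affect the leading term. They dictate how $W_L$ vanishes at $\pm L$.

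In Section 2 we study $D(L)$. Section 3 proves \eqref{gen1}, \eqref{gen2} and the diffusive case of Theorem \ref{th1}, and Section 4 treats the ballistic case. Section 5 contains the proof of Corollary \ref{cor}, the examples, and an application to \eqref{model}.

\section{On the quantity $\inf_{\nu}\big[\int_\R J(x)W_L(x)e^{-\nu x}dx+c\nu\big]$}

Write $\|K\|:=\int_\R K$. The substitution $\nu=\nu_0-\kappa$ gives
\[
D(L)=\|K\|-\min_{\kappa\in\R}\Phi_L(\kappa),\qquad \Phi_L(\kappa):=\int_\R KW_Le^{\kappa x}dx-c\kappa.
\]
Since $K(0)>0$, the function $\Phi_L$ is strictly convex and coercive. Its minimiser $\kappa_L$ satisfies
\begin{equation}\label{crit}
\int_\R xKW_Le^{\kappa_Lx}dx=c.
\end{equation}
As $L\to\infty$, $\Phi_L$ increases to a function whose unique minimiser is $0$. Hence, for each $t>0$, we have $\Phi_L(\pm t)>\|K\|\ge\Phi_L(0)$ for large $L$. By convexity, $\kappa_L\to0$.

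Define
\[
a(s):=\begin{cases}\min\{1,s\}&\mbox{if }c<0,\\1&\mbox{if }c\ge0,\end{cases}\qquad\theta(s):=s\,a(s)^2.
\]
For $L\ge2$ we have, with absolute constants,
\begin{align}
W_L(x)&=1-\frac{\pi^2x^2}{2L^2}+O(|x/L|^3)&&\mbox{for }|x|<L,\label{W1}\\
xW_L(x)&\asymp\min\{x,L-x\}\,a(L-x)^2&&\mbox{for }0<x<L.\label{W2}
\end{align}

The dichotomy in the next lemma is known for random walks; see Kesten and Maller \cite{KM}.

\begin{lemma}\label{dich}
{\rm (1)} Under ${\bf (J_{loc})}$, one of the following holds as $r\to\infty$:
\[
{\bf (D):}\ \ r^2\bar K(r)+r|A(r)|=o(V(r)),\qquad{\bf (B):}\ \ r^2\bar K(r)+V(r)=o(r|A(r)|).
\]
{\rm (2)} ${\bf (J_{loc})}$ holds if $\int x^2K<\infty$, and also if $\int|x|K<\infty$ and $m\ne0$. If $J$ has a finite first moment or a thin tail, it fails for at most two values of $c$.
\end{lemma}

\begin{proof}
(1) For $t\ge1$,
\begin{equation}\label{incr}
|V(tr)-V(r)|\le t^2r^2\bar K(r),\qquad|A(tr)-A(r)|\le tr\bar K(r).
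\end{equation}
Therefore $\rho(r):=r|A(r)|/(V(r)+r|A(r)|)$ satisfies
\[
\rho(tr)=\frac{t\rho(r)}{1+(t-1)\rho(r)}+o(1)\quad\mbox{uniformly for }t\in[1,2].
\]
Suppose $\limsup\rho>0$, and let $\epsilon>0$ be small. The map $\rho\mapsto2\rho/(1+\rho)$ is increasing, and exceeds $\rho$ by a fixed amount on $[\epsilon,1-\epsilon]$. Starting from a large $r$ with $\rho(r)\ge\epsilon$, we get $\rho(2^jr)\ge1-\epsilon$ for all large $j$, and then $\liminf\rho\ge1-\epsilon$. So $\rho\to0$ or $\rho\to1$, which gives ${\bf (D)}$ or ${\bf (B)}$.

(2) The first two conditions give $r^2\bar K(r)\to0$ and $r\bar K(r)\to0$ respectively, and the first claim follows. Let $\mathcal I$ be the interval of those $\nu$ with $\int Je^{-\nu x}<\infty$. If $\nu_0$ is interior to $\mathcal I$, then $K$ has all moments. If $\nu_0$ is an end point, we claim that $\int|x|K<\infty$. When $\mathcal I=\{0\}$ this is the hypothesis. Otherwise let $\nu_0$ be, say, the left end point. Then $\int_{-\infty}^0|x|K<\infty$, and the right derivative $c-\int xK$ of the function in \eqref{limit} at $\nu_0$ is nonnegative. This proves the claim. So ${\bf (J_{loc})}$ can fail only if $c=\int xJe^{-\nu x}$ for an end point $\nu$ of $\mathcal I$.
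\end{proof}

\begin{lemma}\label{diff}
In case ${\bf (D)}$, $V$ is slowly varying, $T(L)=o(V(L)/L^2)$, and $D(L)\sim\pi^2V(L)/(2L^2)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{incr}. The second follows from $T(L)\le\epsilon V(L)/L^2+\bar K(\epsilon L)$, valid for every $\epsilon\in(0,1)$. By \eqref{W1}, uniformly for $|t|\le1$,
\[
\Phi_L(t/L)-\|K\|=-\frac{tA(L)}L+\frac{V(L)}{2L^2}(t^2-\pi^2)+O(T(L))=\frac{V(L)}{2L^2}\big(t^2-\pi^2+o(1)\big).
\]
By convexity the minimum is attained in $|t|<1$, and the last claim follows.
\end{proof}

In case ${\bf (B)}$, $A(r)$ has a constant sign for large $r$. Replacing $(J(x),c)$ by $(J(-x),-c)$ reverses this sign and preserves $\gamma$ and $D$. So we always assume $A(r)>0$ for large $r$. By \eqref{incr}, $A$ is slowly varying. Potter's bound \cite[Theorem 1.5.6]{BGT} then states that, for each $\eta>0$,
\begin{equation}\label{potter}
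A(r)/A(r')\le2\max\{r/r',r'/r\}^\eta\quad\mbox{for all large }r,r'.
\end{equation}
In this case we use the following notation, all of which depends on $L$:
\[
\kappa:=\kappa_L,\quad R:=1/\kappa,\quad N:=L/R,\quad g:=A(R)/R,\quad s_*:=Re^{-2N},
\]
\[
\mu(dx):=\frac{xK(x)W_L(x)e^{\kappa x}}{A(R)}\,dx\quad\mbox{on }(R,L).
\]

\begin{lemma}\label{ball}
In case ${\bf (B)}$, the following hold as $L\to\infty$.
\begin{itemize}
\item[{\rm (1)}] $R\to+\infty$, $N\to\infty$, $\mu((R,L))\to1$, and $\mu([MR,L-s_*])\to1$ for each fixed $M>1$.
\item[{\rm (2)}] $\int_R^LKW_Le^{\kappa x}dx=o(g)$ and $D(L)\sim g$.
\item[{\rm (3)}] Fix $M\ge10$. For large $L$ there is an interval $I=[y-s,y]$ with $0<s\le R$ and $y+s\le L$ such that $k:=y/R$ satisfies
\[
k\ge M,\quad\log\frac Rs\le3k,\quad\mu(I)\ge k^{-2},\quad\theta(s)\int_IK\ge\frac{A(R)}{Ck^3e^{k}},
\]
where $C$ is an absolute constant.
\item[{\rm (4)}] $K$ is bounded on $(-\infty,b]$ for every $b\in\R$.
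\end{itemize}
\end{lemma}

\begin{proof}
(1) For fixed $t>0$, we have $\Phi_L'(t/L)=-A(L)+O(V(L)/L)<0$ for large $L$. So $\kappa L\to+\infty$, while $\kappa\to0$. In \eqref{crit}, the region $|x|\le R$ contributes $c-A(R)+O(V(R)/R)$, and the region $x<-R$ contributes $O(R\bar K(R))$. By ${\bf (B)}$, this gives $\mu((R,L))\to1$. Moreover, using \eqref{W2},
\[
\mu((R,MR))\le Me^M\frac{R\bar K(R)}{A(R)}\to0,\qquad\mu((L-s_*,L))\le Cs_*e^N\frac{\bar K(R)}{A(R)}\to0.
\]

(2) The integral is at most $g[\mu((R,MR))+M^{-1}\mu((R,L))]$ for every $M$, so it is $o(g)$. Consequently
\[
D(L)=\int_{-R}^RK(1-W_Le^{\kappa x})\,dx+c\kappa+o(g)=\kappa A(R)+O(V(R)/R^2)+o(g)\sim g.
\]

(3) Cover $[MR,L-s_*]$ by intervals $[y-s,y]$ of two kinds:
\begin{itemize}
\item[(a)] $s=R$ and $y=L-jR\ge MR$, with $j=1,2,\dots$;
\item[(b)] $s=2^{-j}R>s_*/2$ and $y=L-s$, with $j=1,2,\dots$.
\end{itemize}
There are at most $3N+1$ intervals of kind (b), and they have $k\ge N-1$. For large $L$, every interval therefore satisfies the first two inequalities, and the sum of $k^{-2}$ over all intervals is less than $1/2$. By (1), one of them has $\mu(I)\ge k^{-2}$. On it $e^{\kappa x}\le e^k$ and, by \eqref{W2}, $xW_L(x)\le Ck\theta(s)$. This gives the last inequality.

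(4) If $\nu_0>0$, then $Ke^{\nu_0x}=J$ is integrable, so $A(R)\mu((R,L))$ is exponentially small in $R$. This contradicts (1) and \eqref{potter}. Hence $K=Je^{|\nu_0|x}$, and $J$ is bounded.
\end{proof}

\section{On the principal eigenvalue for a general kernel}

We translate the interval to $(0,L)$, and extend functions by zero outside it. By \cite{CH,LCW} (see also \cite[Sections 3 and 4]{DFN}), $\lambda_p$ has an eigenfunction that is continuous on $[0,L]$ and positive in $(0,L)$. If $c\ne0$, it is $C^1$ on $[0,L]$ and vanishes at $L$ when $c>0$, and at $0$ when $c<0$. Multiplying it by $e^{-\nu_0x}$, we get a function $\phi$ with the same properties such that
\begin{equation}\label{eig}
G_K\phi=-\gamma\phi\ \mbox{ in }(0,L),\qquad G_Q\phi(x):=\int_\R Q(z)[\phi(x-z)-\phi(x)]\,dz+c\phi'(x),
\end{equation}
where $\gamma=\gamma(L)$. For any $\kappa\in\R$, the function $\psi=e^{\kappa x}\phi$ then satisfies
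\begin{equation}\label{tilt}
\int_\R K(z)e^{\kappa z}\psi(x-z)\,dz+c\psi'-c\kappa\psi=(\|K\|-\gamma)\psi\quad\mbox{in }(0,L).
\end{equation}

\begin{proof}[Proof of \eqref{gen1} and \eqref{gen2}]
In this proof $C$ is an absolute constant, and $L_\pm:=(1\pm\epsilon)L$.

{\bf Step 1.} {\it An integral estimate.} Let $\omega:\R\to[0,1]$ satisfy $\omega\ge\omega_0>0$ on a set $\Sigma\subset(-L,L)$. Let $\kappa\in\R$, and suppose that
\begin{equation}\label{Gam}
\Gamma\ge\int_\R K(z)\big[1-\omega(z)e^{\kappa z}(1-\kappa z)\big]dz.
\end{equation}
The integrand is nonnegative, because $e^u(1-u)\le1$. On $\Sigma\cap\{\kappa z\ge M\}$, with $M>1$, it is at least $\omega_0(M-1)Ke^{\kappa z}$. Hence
\begin{equation}\label{cube}
\int_\Sigma Ke^{\kappa z}|z/L|^3dz\le e^MT(L)+\frac\Gamma{\omega_0(M-1)}.
\end{equation}

{\bf Step 2.} {\it The lower bound in \eqref{gen1}.} We use the inequality of Boas and Kac \cite{BK}: if $\psi$ vanishes outside $(0,L)$, then
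\[
\int\psi(x)\psi(x-z)\,dx\le w(z)\int\psi^2,\qquad w(z):=\cos\frac\pi{n+1},\quad n:=\lceil L/|z|\rceil.
\]
Indeed, each set $x+z\mathbb Z$ meets $(0,L)$ in at most $n$ consecutive points, and $\cos\frac{\pi}{n+1}$ is the largest eigenvalue of the form $\sum_{i<n}u_iu_{i+1}$ on $\R^n$.

Multiply \eqref{tilt} by $\psi$ and integrate. The boundary condition gives $c\int\psi\psi'\le0$, so
\begin{equation}\label{BKb}
\|K\|-\gamma\le\int_\R Kwe^{\kappa z}dz-c\kappa\quad\mbox{for every }\kappa\in\R.
\end{equation}
Take $\kappa=\kappa_{L_+}$, $\omega=W_{L_+}$ and $\Sigma=(-L,L)$. Since $\epsilon L\ge1$, we may take $\omega_0=W(1/(1+\epsilon))$. By \eqref{crit}, equality holds in \eqref{Gam} with $\Gamma=D(L_+)$. Also $w=0$ outside $\Sigma$, and $w\le\omega+C|z/L|^3$ in $\Sigma$. So \eqref{BKb} and \eqref{cube} yield
\[
\gamma\ge D(L_+)-Ce^MT(L)-\frac{CD(L_+)}{\omega_0(M-1)}.
\]
It remains to choose $M$ large, depending on $\epsilon$.

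{\bf Step 3.} {\it The upper bound in \eqref{gen1}.} We use a lower solution of the type introduced by Diekmann \cite{Di} and Weinberger \cite{W}. Let $\Sigma=(-L_-,L_-)$ and
\[
\omega(z):=\frac{\sin(\pi z/L)}{\pi z/L}\one_\Sigma(z).
\]
On $\Sigma$ we have $\omega(z)\ge\cos(\pi z/L)$, and $\omega\ge\omega_0$ with $\omega_0>0$ depending only on $\epsilon$. As in \eqref{crit}, there is $\kappa$ with $\int zK\omega e^{\kappa z}dz=c$. Put $v(x):=e^{-\kappa x}\sin(\pi x/L)$ on $(0,L)$. For $x\in(0,L)$ and $z\in\Sigma$,
\[
v(x-z)\ge e^{-\kappa(x-z)}\sin(\pi(x-z)/L),
\]
since the right side is nonpositive when $x-z\notin(0,L)$. We expand the sine. The terms containing $\cos(\pi x/L)$ in $G_Kv$ cancel by the choice of $\kappa$, and we obtain
\[
G_Kv\ge-\Gamma v,\qquad\Gamma:=\|K\|+c\kappa-\int_\Sigma Ke^{\kappa z}\cos(\pi z/L)\,dz.
\]
The function $\phi(L-x)$ solves the adjoint of \eqref{eig}, and $v$ vanishes at both end points. Integrating the inequality against $\phi(L-x)$ therefore gives $\gamma\le\Gamma$.

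This $\Gamma$ satisfies \eqref{Gam}, and $W_{L_-}(z)\le\cos(\pi z/L)+C|z/L|^3$ on $\Sigma$. Hence, by \eqref{cube},
\[
D(L_-)\ge\|K\|-\Phi_{L_-}(\kappa)\ge\Gamma-Ce^MT(L)-\frac{C\Gamma}{\omega_0(M-1)}.
\]
Again we choose $M$ large.

{\bf Step 4.} {\it Proof of \eqref{gen2}.} Taking $\kappa=0$ in \eqref{BKb} and in $\Phi_{L_-}$, we find
\begin{equation}\label{crude}
T(L)\le\int_\R K\min\{1,z^2/L^2\}\,dz\le C\min\{\gamma(L),D(L_-)\}.
\end{equation}
Together with \eqref{gen1}, this proves \eqref{gen2}.
\end{proof}

In case ${\bf (D)}$, Lemma \ref{diff} shows that $D$ is regularly varying and $T=o(D)$. Letting $L\to\infty$ and then $\epsilon\to0$ in \eqref{gen1} proves \eqref{main} in this case.

\section{On the principal eigenvalue in the ballistic case}

In this section ${\bf (B)}$ holds, and $\kappa,R,N,g,s_*,\mu$ are as in Lemma \ref{ball}. We prove that $\gamma(L)\sim g$. By Lemmas \ref{dich} and \ref{ball}(2), this completes the proof of Theorem \ref{th1}.

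Fix $\eta\in(0,1/10)$. The letter $C$ denotes constants that may depend on $J$, $c$, $\eta$ and the number $\epsilon$ below, but not on $L$ or $M$. The letter $C_0$ denotes absolute constants.

\subsection{Steps of the jump process}

For $0\le Q\in L^1(\R)$, the \emph{$Q$-process} $X$ moves with velocity $c$ and jumps from $x$ to $x-z$ at rate $Q(z)\,dz$. Its generator is $G_Q$, and $\tau$ denotes its exit time from $(0,L)$. A \emph{step of size $r$} is a time interval $[t_0,t_0+r/A(r)]$. We call it \emph{successful} if
\[
|X_t-X_{t_0}-A(r)(t-t_0)|\le\eta r\quad\mbox{throughout the step}.
\]
A successful step advances the process by between $(1-\eta)r$ and $(1+\eta)r$. A step of size $R$ lasts a time $1/g$.

\begin{lemma}\label{step}
There is $r_0\ge1$ with the following property. Let $r\ge r_0$. Suppose that $Q(z)=K(z)e^{\kappa'z}$ on $[-r,r]$ for some $\kappa'\in[0,1/r]$, and that $\int_{|z|>r}Q\le\eta A(r)/(2r)$. Then a step of size $r$ succeeds with probability at least $1-\eta$.
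\end{lemma}

\begin{proof}
A jump longer than $r$ occurs during the step with probability at most $\eta/2$. Without such jumps, the mean velocity is $A(r)+O(V(r)/r)=(1+o(1))A(r)$. The variance over the step is at most $eV(r)r/A(r)=o(r^2)$. The claim follows from Kolmogorov's maximal inequality.
\end{proof}

Enlarge $r_0$ so that \eqref{potter} holds for $r,r'\ge r_0$, and $e\bar K(r)\le\eta A(r)/(4r)$ for $r\ge r_0$. Put $s_0:=20r_0$. Fix $\delta\in(0,1/2)$ such that
\begin{equation}\label{pos}
\min_{[-2\delta,2\delta]}K>0.
\end{equation}

\subsection{The upper bound}

\begin{proposition}\label{up}
$\limsup_{L\to\infty}\gamma(L)/g\le1$.
\end{proposition}

\begin{proof}
Let $X$ be the $K$-process; Lemma \ref{step} applies to it for all $r\ge r_0$. The function $\phi$ vanishes at the end point through which $X$ can exit without jumping. So, by \eqref{eig} and Dynkin's formula, $e^{\gamma t}\phi(X_t)\one_{\{t<\tau\}}$ is a nonnegative martingale. For each stopping time $\zeta$,
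\begin{equation}\label{stop}
\phi(x)\ge\E_x\big[e^{\gamma\zeta}\phi(X_\zeta);\ \zeta<\tau\big].
\end{equation}
Recall that $\gamma>0$, by \eqref{crude}.

Fix $M\ge10$, and take $I=[y-s,y]$ and $k$ from Lemma \ref{ball}(3). Set
\[
\ell:=y+s\le L,\quad s':=\max\{s,s_0\},\quad H:=[s/2,2s],\quad E:=[\ell-s/2,\ell),
\]
and $\phi_*:=\min_H\phi>0$. For large $L$ we have $s'\le R$. A jump with $z\in I$ carries $E$ into $H$. We follow $X$ once around the loop from $H$ to $E$ and back.

{\bf Step 1.} {\it From any $x\in H$, the process reaches $[s'/2,2s']$ before $\tau$ with probability at least $a(s)/C$.}

There is nothing to prove unless $s<s_0$ and $x<s_0/2$. In that case we prescribe a bounded number of forward jumps, of length between $\delta/8$ and $\delta/4$, made in quick succession. By \eqref{pos}, this has probability at least $1/C$ if $c\ge0$. If $c<0$, the first jump must occur before time $x/|c|$, which costs a further factor $a(s)/C$.

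{\bf Step 2.} {\it From any point of $[s'/2,2s']$, with probability at least $e^{-C_0\eta k}$, the process is in $[\ell-s'/4,\ell-s'/10]$ at a stopping time $\zeta<\tau$ with}
\[
\zeta\ge\frac{k-5}{(1+\eta)g}.
\]

From the current position $x$, take a step of size
\[
r=\min\{R,\ x,\ (\ell-x)/2\}.
\]
Repeat until $\ell-x\le s'/4$. Suppose that all the steps succeed. Then all sizes are at least $s'/8\ge r_0$, and the path stays in $(0,\ell)$. Each step leaves at least the fraction $0.45$ of the distance $\ell-x$, so the final distance is at least $s'/10$.

A step of size $x$ multiplies $x$ by at least $1.9$, and occurs only when $x\le R$. A step of size $(\ell-x)/2$ multiplies $\ell-x$ by at most $0.55$, and occurs only when $\ell-x\le2R$. Since $\log(R/s')\le3k$ and $\ell\le(k+1)R$, there are at most $C_0k$ steps in all. This gives the bound on the probability.

Every step that begins in $[R,\ell-2R]$ has size $R$, and the first of them begins below $2.1R$. So at least $(k-5)/(1+\eta)$ steps have size $R$. This gives the bound on $\zeta$.

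{\bf Step 3.} {\it For $x\in[\ell-s'/4,\ell-s'/10]$,}
\begin{equation}\label{ret}
\phi(x)\ge\phi_*\,\frac{s\,a(s)\,e^{-3\eta k}}{CA(R)}\int_IK.
\end{equation}

Let $t_E$ be the expected time that $X$ spends in $E$ before leaving $(\ell-2s',\ell)$. This interval is disjoint from $H$. While in $E$, the process jumps into $H$ at rate at least $\int_IK$. So \eqref{stop}, applied at the exit time of the interval, gives $\phi(x)\ge\phi_*t_E\int_IK$. It remains to estimate $t_E$.

\underline{\bf Case 1}. $s\ge s_0$. A successful step of size $s/20$ stays in $E$. By \eqref{potter},
\[
t_E\ge\frac{s}{40A(s/20)}\ge\frac{s\,(R/s)^{-\eta}}{CA(R)}.
\]

\underline{\bf Case 2}. $s<s_0$. Short jumps as in Step 1 bring $X$ to $[\ell-\delta,\ell-\delta/2]$ with probability at least $1/C$. If $c>0$, then with probability at least $1/C$ it next drifts to $\ell$ without jumping, and spends a time at least $s/C$ in $E$. If $c\le0$, then by \eqref{pos} one more jump lands in $[\ell-\frac14\min\{s,\delta\},\ell)$ with probability at least $s/C$. The process then stays in $E$ for a mean time at least $a(s)/C$. In both cases $t_E\ge s\,a(s)/C$. Moreover, \eqref{potter} gives $A(R)\ge R^{-\eta}/C\ge(R/s)^{-\eta}/C$.

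Since $R/s\le e^{3k}$, \eqref{ret} follows in both cases.

{\bf Step 4.} Start at a point of $H$ where $\phi=\phi_*$. Steps 1--3, \eqref{stop} and Lemma \ref{ball}(3) give
\[
1\ge\frac1C\,e^{-C_0\eta k}\exp\Big(\frac\gamma g\,\frac{k-5}{1+\eta}\Big)\frac{\theta(s)}{A(R)}\int_IK
\ge\frac1{Ck^3}\exp\Big(\frac\gamma g\,\frac{k-5}{1+\eta}-(1+C_0\eta)k\Big).
\]
As $k\ge M$ and $M$ is arbitrary, $\limsup\gamma/g\le(1+\eta)(1+C_0\eta)$. Now let $\eta\to0$.
\end{proof}

\subsection{The lower bound}

Fix $\epsilon\in(0,1/4)$ and put
\[
\kappa':=(1-\epsilon)\kappa,\qquad Q(z):=K(z)e^{\kappa'z}\one_{\{z\le L/2\}},\qquad Q_1(z):=K(z)e^{\kappa'z}\one_{\{L/2<z<L\}}.
\]
Since $W_L\ge W(1/2)$ on $[0,L/2]$, Lemma \ref{ball}(2) gives $\int_{|z|>R}Q=o(g)$. Expanding $e^{\kappa'z}$ on $[-R,R]$, we deduce
\begin{equation}\label{mass}
\|K\|+c\kappa'-\int_\R Q=(1-\epsilon+o(1))g.
\end{equation}
In particular $\int Q\to\|K\|$. For $r_0\le r\le R$ we have $\int_{|z|>r}Q\le e\bar K(r)+o(g)$, and $g\le2A(r)/r$ by \eqref{potter}. So, for large $L$, Lemma \ref{step} applies to the $Q$-process $X$ for all these $r$. Define
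\[
\mathcal Gh(x):=\E_x\int_0^\tau e^{-\epsilon gt}h(X_t)\,dt.
\]

\begin{lemma}\label{occ}
For large $L$ and all $x,s\in(0,L/2)$,
\[
\mathcal G\one_{(L-s,L)}(x)\le C\,a(x)\,\frac{s\,a(s)}{A(R)}\max\{1,R/s\}^{C_0\eta}.
\]
\end{lemma}

\begin{proof}
Write $E=(L-s,L)$, and regard the factor $e^{-\epsilon gt}$ as killing at rate $\epsilon g$. If $c<0$, the process exits at time $x/|c|$ unless it has jumped by then. Hence, for any sign of $c$ and any $h\ge0$,
\begin{equation}\label{first}
\mathcal Gh(x)\le Ca(x)\Big(\sup_{(0,x]}h+\sup_{(0,L)}\mathcal Gh\Big).
\end{equation}
For $s\ge s_0$ it is therefore enough to bound $\sup\mathcal G\one_E$.

\underline{\bf Case 1}. $s>R/2$. Here $\mathcal G\one_E\le1/(\epsilon g)\le Cs/A(R)$.

\underline{\bf Case 2}. $s_0\le s\le R/2$. From any point of $E$, a successful step of size $2s$ leaves $(0,L)$. So
\[
\mathcal G\one_E\le\frac{4s}{A(2s)}\le\frac{Cs\,(R/s)^\eta}{A(R)}.
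\]

\underline{\bf Case 3}. $s<s_0$. Let $U$ be the supremum of $\E_v\int_0^\infty e^{-\epsilon gt}\one_B(X_t)\,dt$ over all $v\in\R$ and all closed intervals $B$ of length $s_0$. It is finite, and it is unchanged if we require $v\in B$. We first claim that
\begin{equation}\label{U}
U\le CR^{C_0\eta}.
\end{equation}
Starting in $B$, take one step of size $4s_0$, and let $t_1$ be its duration. Then take steps of size $\min\{R,\operatorname{dist}(X,B)\}$ until a step of size $R$ has been completed. If they all succeed, there are at most $C_0\log R$ steps, and $X$ avoids $B$ during $[t_1,t_1+1/g]$. This happens with probability $p\ge R^{-C_0\eta}$. The strong Markov property gives
\[
U\le t_1+\big[1-p(1-e^{-\epsilon})\big]U,
\]
which proves \eqref{U}.

Next we use the smoothing device of Stone \cite{St}. By \eqref{pos}, $Q\ge C^{-1}\one_{[-\delta,\delta]}$. Call the jumps produced by this part of $Q$ marked. Let $h\ge0$. The time before the first marked jump contributes at most $C\|h\|_\infty$ to $\mathcal Gh$. That jump is uniform on $[-\delta,\delta]$, and is independent of the past and of later increments. So the time after it contributes at most $U\|h\|_1/(2\delta)$. With \eqref{first} and \eqref{U}, this gives
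\begin{equation}\label{stone}
\mathcal Gh(x)\le Ca(x)R^{C_0\eta}\big(\|h\|_\infty+\|h\|_1\big).
\end{equation}

Suppose $c>0$. Each jump-free passage through $E$ lasts at most $s/c$. All passages but one end with a jump from $E$, and the expected number of such jumps is at most $U\int Q$. Thus $\mathcal G\one_E\le CsR^{C_0\eta}$.

Suppose $c\le0$. Then $X$ can enter $E$ only by a jump. The expected number of jumps landing in $E$ is $\mathcal Gh(x)$, where
\[
h(v)=\one_{(0,L)}(v)\int_EQ(v-u)\,du.
\]
We have $\|h\|_1\le Cs$. Since $v-u<s_0$ in this integral, Lemma \ref{ball}(4) gives $\|h\|_\infty\le Cs$. After each landing, the mean time spent in $E$ before the next jump is at most $Ca(s)$. By \eqref{stone},
\[
\mathcal G\one_E(x)\le Ca(x)\,s\,a(s)R^{C_0\eta}.
\]

Finally, $A(R)\le CR^\eta$ and $R\le s_0R/s$. The lemma follows for either sign of $c$.
\end{proof}

\begin{proposition}\label{low}
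$\liminf_{L\to\infty}\gamma(L)/g\ge1$.
\end{proposition}

\begin{proof}
Otherwise there is $\epsilon\in(0,1/4)$ such that $\gamma\le(1-3\epsilon)g$ along a sequence $L\to\infty$. Choose $\eta$ so that $C_0\eta\le\epsilon/8$, with $C_0$ from Lemma \ref{occ}. By \eqref{tilt}, $\psi:=e^{\kappa'x}\phi$ satisfies
\[
q\psi-G_Q\psi=Q_1*\psi\ \mbox{ in }(0,L),\qquad q:=\|K\|+c\kappa'-\int_\R Q-\gamma.
\]
By \eqref{mass}, $q\ge\epsilon g$ for large $L$ in the sequence. Dynkin's formula then gives $\psi\le\mathcal G(Q_1*\psi)$.

Let $S:=\sup_{(0,L/2)}\psi/a$. It is positive, and it is finite because $\psi$ is $C^1$ with $\psi(0)=0$ when $c<0$. For $v\in(0,L)$,
\[
Q_1*\psi(v)\le S\int_{L/2}^LQ_1(z)\,a(L-z)\one_{(z,L)}(v)\,dz.
\]
We apply Lemma \ref{occ}, divide by $a(x)$, and take the supremum over $x\in(0,L/2)$. The result is
\begin{equation}\label{contr}
1\le\frac C{A(R)}\int_{L/2}^LK(z)e^{\kappa'z}\,\theta(L-z)\max\Big\{1,\frac R{L-z}\Big\}^{\epsilon/8}dz.
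\end{equation}

For $L/2<z\le L-s_*$, the last factor is at most $e^{\epsilon N/4}$. Also $e^{\kappa'z}\le e^{\kappa z}e^{-\epsilon N/2}$ and, by \eqref{W2}, $\theta(L-z)\le CzW_L(z)$. So this range contributes at most $Ce^{-\epsilon N/4}\mu((R,L))$.

For $z>L-s_*$, the product of the last two factors is at most $R(s_*/R)^{3/4}=Re^{-3N/2}$. So this range contributes at most $Ce^{-N/2}R\bar K(R)/A(R)$.

Both contributions tend to $0$, which contradicts \eqref{contr}.
\end{proof}

The proof of Theorem \ref{th1} is complete.

\section{Explicit rates and the critical length}

\subsection{Proof of Corollary \ref{cor}}

(1) If $\sigma^2<\infty$ and $m=0$, then $r|A(r)|\le\int_{|x|>r}x^2K\to0$. So ${\bf (D)}$ holds, and Lemma \ref{diff} applies. If $\sigma^2=\infty$, then $L^2\gamma(L)\to\infty$ by \eqref{crude}. If $\sigma^2<\infty$ and $m\ne0$, then ${\bf (B)}$ holds and $L\gamma(L)\sim|m|N\to\infty$.

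(2) Here $A(R)\to m$, so $\gamma(L)\sim m\kappa$. Let $F(y):=\int_y^LxKW_L$, and let $\kappa^*$ be the infimum in \eqref{explicit}. We show that $\kappa^*\sim\kappa$. Fix $M\ge10$ and let $L$ be large.

For $y\ge MR$, Lemma \ref{ball}(1) gives $F(y)\le2me^{-\kappa y}$. Hence
\[
\frac1y\log\frac1{F(y)}\ge\kappa\Big(1-\frac{|\log 2m|}M\Big).
\]
Choose $y_1\ge y_0$ with $\int_{y_1}^\infty xK\le e^{-M}$. The left side above is at least $M/y\ge\kappa$ for $y_1\le y\le MR$. It is at least $1/y_1\ge\kappa$ for $y_0\le y\le y_1$.

Conversely, the interval of Lemma \ref{ball}(3) satisfies $F(y-s)\ge\frac m2k^{-2}e^{-k}$ and $y-s\ge(k-1)R$. Therefore
\[
\kappa^*\le\kappa\,\frac{k+2\log k+|\log(m/2)|}{k-1},\qquad k\ge M.
\]
Letting $M\to\infty$ finishes the proof. \hfill$\Box$

\subsection{Examples}\

{\bf Example 1} (regular tails). Let $m>0$. For the following behaviours of $K(x)$ as $x\to+\infty$, the infimum in \eqref{explicit} is asymptotically attained at $y=(1-o(1))L$, and
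\[
\gamma(L)\sim\begin{cases}(\alpha-1)m\,L^{-1}\log L&\mbox{if }K(x)=x^{-1-\alpha+o(1)},\ \alpha>1,\\
m\,L^{\beta-1}&\mbox{if }\log K(x)\sim-x^\beta,\ 0<\beta<1.\end{cases}
\]

Theorem \ref{th1} also covers some kernels without a first moment. Let $J(x)\sim b_\pm x^{-2}$ as $x\to\pm\infty$, with $b_->b_+>0$. Then $K=J$ and $A(r)\sim(b_--b_+)\log r$, so ${\bf (B)}$ holds. The relation $\mu((R,L))\to1$ reads $A(R)=e^{(1+o(1))N}$, whence $N\sim\log\log L$. For every $c$ we obtain
\[
\gamma(L)\sim(b_--b_+)\frac{\log L\,\log\log L}L.
\]
The analogous order for small deviations, without the constant, is in \cite[Corollary 2.8]{AD}.
\medskip

{\bf Example 2} (a lacunary tail with finite variance). Let $x_n=2^{2^n}$ and
\[
J(x)=J_0(x)+\sum_{n\ge1}x_n^{-4}\big(1-|x-x_n-1|\big)_+.
\]
Choose $J_0\ge0$ with compact support so that ${\bf (J)}$ holds and $\int xJ=-1$. For $c>-1$ we have $\nu_0=0$ and $m=c+1$.

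For $L=x_n$, the infimum in \eqref{explicit} is asymptotically attained at $y=x_{n-1}$, where $F(y)\asymp x_{n-1}^{-3}$. For $L=x_n+1/x_n$, it is asymptotically attained at $y=x_n$, where
\[
F(y)\asymp x_n^{-4}\int_0^{1/x_n}t\,\theta(1/x_n-t)\,dt.
\]
Hence
\[
\gamma(x_n)\sim\frac{3m\log x_n}{2\sqrt{x_n}},\qquad
\gamma\Big(x_n+\frac1{x_n}\Big)\sim\frac{m\log x_n}{x_n}\times\begin{cases}7&\mbox{if }c\ge0,\\9&\mbox{if }-1<c<0.\end{cases}
\]
In particular, the factor $\min\{1,L-|x|\}^2$ in $W_L$ cannot be omitted.
\medskip

{\bf Example 3} (the last assertion of Theorem \ref{th2}). Let $c=0$. Let $\chi$ be an even continuous probability density supported in $[-1,1]$, with $\chi(0)>0$. Put $L_1=1$ and, for $n\ge2$,
\[
p_n=2^{-n^2},\quad x_n=L_{n-1}/p_n^2,\quad y_n=(n+0.4)x_n,\quad L_n=(n+0.5)x_n.
\]
Define
\[
J(x)=p_*\chi(x)+\sum_{n\ge2}\Big[p_n\chi(x+x_n)+\frac{p_n}n\chi(x-y_n)\Big],
\]
with $p_*>0$ chosen so that $\int J=1$. Neither tail is thin, so $K=J$ and $\lambda_\infty=1$.

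Fix a large $n$ and let $L=L_n$. Let $J_<$ consist of $p_*\chi$ and the terms with index less than $n$; it is supported in $|x|\le p_n^2x_n$. The terms with index greater than $n$ vanish on $(-L,L)$ and have mass $o(p_n/n)$.

We first bound $\gamma(L)$ from below. Let $\xi$ be a fixed smooth $1$-periodic function, equal to $0$ on $[0,0.2]$ and to $1$ on $[0.3,0.5]$. Set
\[
u(x):=-3x/x_n+(3n+5)\xi(x/x_n).
\]
Suppose that $x$ and $x-z$ lie in $(0,L)$.
\begin{itemize}
\item If $|z+x_n|\le1$, then $u(x-z)-u(x)=-3+O(n/x_n)\le-2$.
\item If $|z-y_n|\le1$, then $\xi(x/x_n)=1$ and $\xi((x-z)/x_n)=0$, so again $u(x-z)-u(x)\le-2$.
\item If $J_<(z)>0$, then $u(x-z)-u(x)=O(np_n^2)$.
\end{itemize}
The test function $e^u$ therefore gives $\lambda_p\le\int J_<+O(np_n^2)+e^{-2}p_n(1+1/n)$. Thus $\gamma(L)\ge p_n/2$.

Next we bound $D(L)$ from above. Let $\tilde J:=J_<+p_n\chi(\cdot+x_n)+q\chi(\cdot-y_n)$, where $q\sim p_n/n$ is chosen so that $\int x\tilde J=0$. By $e^v\ge1+v$, for every $\kappa$,
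\[
\Phi_L(\kappa)\ge\int_{\{\tilde J>0\}}\tilde J\Big(1+\log\frac{JW_L}{\tilde J}\Big)dx.
\]
On the supports of the three parts of $\tilde J$, the quantity $-\log W_L$ is $O(p_n^4)$, $O(n^{-2})$ and $O(\log n)$ respectively. So the right side is at least $\int J_<+p_n-O(p_n\log n/n)$. Since $1=\int J_<+p_n+O(p_n/n)$, we get $D(L)=O(p_n\log n/n)$.

Therefore $\gamma(L_n)/D(L_n)\to\infty$, and the proof of Theorem \ref{th2} is complete.

\subsection{The critical length for \eqref{model}}

Compute $\lambda_\infty$, $\gamma$, $m$ and $\sigma$ with $c/d$ in place of $c$, and put $\tilde\lambda:=d\lambda_\infty+f'(0)-d$. By \cite[Theorem 1.3]{DFN}, the population in \eqref{model} persists if $d\gamma(2l)<\tilde\lambda$, and dies out otherwise. Let $f'(0)$ decrease so that $\tilde\lambda\downarrow0$. The critical length $2l^*$ then tends to infinity, and under ${\bf (J_{loc})}$ it satisfies $dD(2l^*)\sim\tilde\lambda$. In the setting of Corollary \ref{cor}(1), and for the power tail of Example 1, this gives respectively
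\[
2l^*\sim\pi\sigma\sqrt{\frac d{2\tilde\lambda}}\qquad\mbox{and}\qquad2l^*\sim\frac{(\alpha-1)dm}{\tilde\lambda}\log\frac1{\tilde\lambda}.
\]

\end{document}
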